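# Dilute suspensions without a gap between particles: the Batchelor–Green formula with cubic error, and convergence of the virial series

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the effective viscosity of a stationary suspension of rigid unit balls at small volume fraction $\phi$. The balls may be arbitrarily close to each other. We prove the Batchelor–Green formula with error $O(\phi^3)$, assuming decorrelation only for the two- and three-point functions. With no decorrelation assumption beyond ergodicity, the error is $O(\phi^3\log^2\phi)$. For a class of processes containing the hard-sphere gas and the Matérn processes, we prove that the viscosity is a convergent power series in $\phi$.

## 1. Results

### 1.1 Setting

Let $\mathbb M$ be the space of symmetric trace-free $3\times3$ matrices and $D$ the symmetric gradient. Quadratic forms on $\mathbb M$ are identified with symmetric operators. We write $B_L=B(0,L)$, $B=B_1$, $\langle y\rangle=1+|y|$ and $Q_a=a+[0,1)^3$.

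Let $\mathcal P$ be a stationary ergodic point process in $\mathbb R^3$, of intensity $\lambda>0$, whose points are at mutual distance at least $2$. Put $\mathcal I=\mathcal P+B$ and $\phi=\lambda|B|$. Let $\mathbf E$ be the space of fields $Dv$ such that $\operatorname{div}v=0$ and $\nabla v$ is stationary, centred and square integrable. The effective viscosity [DG2, DG3] is given by
$$S:\mu S=|S|^2+m(S),\qquad m(S)=\inf\{\mathbb E|e|^2:\ e\in\mathbf E,\ e=S\text{ on }\mathcal I\}.$$

For a finite set $X$ of centres, put $\mathcal I_X=X+B$. Let $h^X$ be the element of least $L^2$ norm in
$$\mathcal E=\{Dv:\ v\in\dot H^1(\mathbb R^3)^3,\ \operatorname{div}v=0\}$$
that equals $S$ on $\mathcal I_X$. Thus $S-h^X$ is the strain of the Stokes flow around force-free, torque-free balls. Define the quadratic forms
$$\mathcal W(X)=\|h^X\|_{L^2}^2,\qquad \mathcal W_2(y)=\mathcal W(\{0,y\})-2\mathcal W(\{0\}).$$

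The correlation measures $g_k$ on $(\mathbb R^3)^{k-1}$ are defined by
$$\mathbb E\sum^{\ne}_{x_1,\dots,x_k\in\mathcal P}f(x_1,x_2-x_1,\dots,x_k-x_1)=\lambda^k\iint f(x,y)\,dx\,g_k(dy).$$
With $\vartheta_L(y)=|B_L\cap(B_L+y)|/|B_L|$, the Batchelor–Green coefficient is
$$\mu_2[g_2]=\frac52\,\mathrm{Id}+\frac1{2|B|^2}\lim_{L\to\infty}\int\vartheta_L\,\mathcal W_2\,dg_2 .\tag{1.1}$$

### 1.2 Previous results

The second-order correction to Einstein's formula was derived formally by Batchelor and Green [BG]. It was justified in [GVH, GVM] for particles at distance $\gtrsim\phi^{-1/3}$. The two results closest to ours assume a *uniform gap*: all distances between centres are at least some $R_0>2$.

* Gérard-Varet [GV] obtained the second-order expansion with error $O(\phi^{5/2})$. His hypotheses are the gap (H1) and boundedness and decorrelation conditions (H2)–(H5) on $g_2,\dots,g_5$.
* Duerinckx and Gloria [DG4] (see also [DG5, Theorem 3]) obtained an asymptotic cluster expansion to every order under quantitative mixing, for example algebraic $\alpha$-mixing. For bounded $g_k$, their second-order error is $O(\phi^3\log^2\phi)$.

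The memoir [DG4] also treats other shapes, dimensions and scalings of the correlations, which we do not. It proves Einstein's first-order formula without a gap. It proves summability of the full expansion for special dilutions of a fixed process, such as independent deletion (following [DG1]). These do not include the hard-sphere gas or the Matérn processes at varying density. For the scalar conductivity problem with Poisson inclusions, [DG6] proves Gevrey regularity of order 2 in the intensity.

**A correction.** The arXiv text of [GV] defines $\mu_2$ by the limit term of (1.1) alone, up to the normalisation of $g_2$. The constant $\frac52$, which is present in [BG], must be added. Indeed, [GV, Proposition 2.1] identifies the limiting dissipation of a large ball of suspension with $m$, whereas it is $m(1+\frac25m)^{-1}$; see Proposition 4 below. We compare with [GV] after this correction.

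### 1.3 New results

Fix $r>1$ and $\kappa\ge1$. Two points are *linked* if their distance is less than $2r$. Connected components for this relation are called *clusters*. Consider the following hypotheses.

* **(B)** For $k=2,3,4$, the measure $g_k$ gives mass at most $\kappa$ to every product of unit cubes.
* **(M)** $\mathbb E\sum_{x\in\mathcal P\cap Q_0}n_x^{20}\le\kappa\lambda$, where $n_x$ is the cardinality of the cluster of $x$.
* **(D)** For some $q\in[1,\infty)$ and some $F$ with $\|F\|_{\ell^q(\mathbb Z^3)}\le\kappa$,
$$|g_2-dy|(Q_a)\le F(a),\qquad|g_3-g_2\otimes g_2|(Q_a\times Q_b)\le F(a-b).$$

**Theorem 1.** *Assume (B) and (M). There are $\phi_0>0$ and $C$, depending only on $r,\kappa$, such that for $\phi\le\phi_0$ the tensor $\mu$ is finite, the limit (1.1) exists, $|\mu_2|\le C|\log\phi|$, and*
$$\big|\mu-(1+\tfrac52\phi)\mathrm{Id}-\phi^2\mu_2[g_2]\big|\le C\phi^3\log^2\phi .$$
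*If (D) also holds, then, with $C$ depending also on $q$, we have $|\mu_2|\le C$ and*
$$\big|\mu-(1+\tfrac52\phi)\mathrm{Id}-\phi^2\mu_2[g_2]\big|\le C\phi^3 .$$

The hypotheses of [GV] imply ours. Indeed (H1) gives $n_x=1$ with $r=R_0/2$, (H2)–(H4) give (B), and (H2)–(H3) give (D). So Theorem 1 improves $\phi^{5/2}$ to $\phi^3$, and it needs neither a gap nor four- or five-point decorrelation. Compared with [DG4], its first part removes both the gap and mixing, and its second part removes the logarithms.

The measure $g_2$ may be singular, and balls may touch. If $g_k\le C^k$ for all $k$, then counting spanning trees shows that (M) holds for small $\phi$.

For the second theorem, a *polymer* is a pair $\gamma=(\xi,\eta)$. Here $\xi\subset\mathbb R^3$ is finite, nonempty and connected by links, and $\eta\subset\xi$ has mutual distances at least $2$. Put $|\gamma|=\#\xi$. Two polymers are *compatible*, written $\gamma\sim\gamma'$, if no point of $\xi$ is linked to a point of $\xi'$.

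Let $w\ge0$ be a measurable translation-invariant weight on polymers such that
$$\sum_\eta w(\xi,\eta)\le\kappa^{\#\xi},\qquad w(\{x\},\{x\})=1,\qquad w(\{x\},\emptyset)=0 .$$
Define a measure $\nu$ on polymers by
$$\int f\,d\nu=\sum_{n\ge1}\frac1{n!}\int\sum_\eta(wf)(\{x_1,\dots,x_n\},\eta)\,dx_1\cdots dx_n .$$
The *gas of activity $z$* in a bounded domain is the Poisson process of intensity $z^{|\gamma|}\nu$ on the polymers in that domain, conditioned on pairwise compatibility. For small $z$ it has a stationary ergodic infinite-volume limit (§4.1). Let $\mathcal P_z$ be the union of its sets $\eta$. The class includes:

* **The hard-sphere Gibbs measure.** Take $w=1_{\eta=\xi}$.
* **The Matérn processes** of types I, II and III, with any exclusion distance $R_0\ge2$. Take $2r>R_0$, and let $w(\xi,\eta)$ be the probability that thinning $\xi$ leaves $\eta$.

Put $g_0(y)=0$ for $|y|<2$, $g_0(y)=w(\{0,y\},\{0,y\})$ for $2\le|y|<2r$, and $g_0(y)=1$ otherwise. For hard spheres, $g_0=1_{|y|\ge2}$.

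**Theorem 2.** *There are tensors $c_k$ independent of $z$, and a constant $C$ with $|c_k|\le C^k$, such that for all sufficiently small $z>0$ the viscosity of $\mathcal P_z$ is given by the convergent series*
$$\mu=(1+\tfrac52\phi)\mathrm{Id}+\phi^2\mu_2[g_0]+\sum_{k\ge3}c_k\phi^k .$$

To my knowledge this is new even for Matérn processes with a gap, the main example of [GV].

**Origin of the methods.** The trial field in §3 is a truncation of the one in [GV]. Estimating inclusion–exclusion differences in mixed $\ell^1$–$\ell^2$ norms is an idea of [DG1]. Treating clusters as the particles of a gas goes back at least to Hill [H], and we use Ruelle's algebraic formalism [R]. The main new step is the closed system (4.5)–(4.6), which can be estimated uniformly in the volume for complex activity.

## 2. Preliminaries

Throughout, $|S|=1$, and $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to $L^2$. Constants in $\lesssim$ depend only on $r,\kappa$, and on $q$ when (D) is used.

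### 2.1 Projections

Let $\Gamma$ be the orthogonal projection of $L^2(\mathbb R^3;\mathbb M)$ onto $\mathcal E$. Its Fourier symbol $\hat\Gamma(k)$ is the rank-two projection onto $\{k\otimes a+a\otimes k:a\perp k\}$. Since $\mathbb M$ is irreducible under rotations and has dimension five, the spherical mean of $\hat\Gamma$ is $\frac25\mathrm{Id}$. By Calderón–Zygmund theory [S], $\Gamma$ is bounded on $L^p$ for $1<p<\infty$, and
$$\Gamma=\tfrac25\,\mathrm{Id}+\mathrm{p.v.}\,K*{},$$
where $K$ is smooth away from $0$, even, homogeneous of degree $-3$, and has zero spherical mean.

We use Eshelby's identity [E]: for every ball $V$ and every $A\in\mathbb M$,
$$\Gamma(A1_V)=\tfrac25A\quad\text{on }V.\tag{2.1}$$
To see it, use polar coordinates about $x\in V$. The principal value equals $\int_{S^2}K(n)A\log\varrho(n)\,dn$, where $\varrho(n)$ is the distance to $\partial V$ in direction $n$. It vanishes because $\varrho(n)\varrho(-n)$ is constant.

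Let $\mathcal H_X$ be the orthogonal complement in $\mathcal E$ of the fields vanishing on $\mathcal I_X$, and let $P_X$ be the projection onto it. These spaces increase with $X$, and $\Gamma\tau\in\mathcal H_X$ if $\tau$ is supported in $\mathcal I_X$. The field $h^X$ is the unique element of $\mathcal H_X$ equal to $S$ on $\mathcal I_X$. In particular,
$$h^x:=h^{\{x\}}=\tfrac52\Gamma(S1_{B+x}),\qquad\|h^x\|^2=\tfrac52|B|.$$

### 2.2 Gluing around clusters

For a polymer $\gamma=(\xi,\eta)$, put $\mathcal I_\gamma=\eta+B$ and $U_\gamma=\xi+B_r$. Let $V_\gamma\supset U_\gamma$ be the ball of radius $2r|\gamma|$ about the barycentre of $\xi$. Compatible polymers have disjoint sets $U_\gamma$.

A cluster $\xi$ of ball centres is regarded as the polymer $(\xi,\xi)$. For a compatible family $X$ of polymers, $\mathcal I_X$, $h^X$, $\mathcal H_X$ and $P_X$ refer to the union of its sets $\eta$. A *strain field on $V$* is a field $Dv$ with $v\in H^1(V)^3$ and $\operatorname{div}v=0$.

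**Lemma 3.** *There are translation-covariant operators $G_\gamma:L^2\to\mathcal E$ with*
$$G_\gamma=1_{U_\gamma}G_\gamma1_{V_\gamma},\qquad\|G_\gamma\|\lesssim|\gamma|^2,$$
*such that the following hold for every finite compatible family $X$.*

*(a) If $h\in\mathcal E$ agrees on each $\mathcal I_\gamma$ with a strain field $e_\gamma$ on $V_\gamma$, then*
$$\|P_Xh\|^2\lesssim\sum_{\gamma\in X}|\gamma|^4\|e_\gamma\|_{L^2(V_\gamma)}^2 .$$

*(b) If $h\in\mathcal H_X$, then $h=\sum_{\gamma\in X}\Gamma G_\gamma^*h$, and $\Gamma G_\gamma^*h\in\mathcal H_{\{\gamma\}}$ for $\gamma\in X$.*

*Proof.* A strain field $e$ on the unit ball can be written $e=D\operatorname{curl}a$, with $a\in H^2$ depending linearly and boundedly on $e$. Indeed, recover $v$ by Korn's inequality, extend it to a compactly supported divergence-free $H^1$ field, and take $a=\operatorname{curl}(-\Delta)^{-1}v$. By scaling, on $V_\gamma$ we get $\|a\|_{H^2(V_\gamma)}\lesssim|\gamma|^2\|e\|_{L^2(V_\gamma)}$.

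Let $\zeta$ be the indicator of $\xi+B_{(1+r)/2}$, mollified at scale $(r-1)/4$. It equals $1$ on $\xi+B$, is supported in $U_\gamma$, and satisfies $\|\zeta\|_{C^2}\lesssim1$. Given $f\in L^2$, let $e$ be the orthogonal projection of $f|_{V_\gamma}$ onto strain fields, and set $G_\gamma f=D\operatorname{curl}(\zeta a)$. Then $G_\gamma e=e$ on $\mathcal I_\gamma$ for every strain field $e$.

For (a), the field $h-\sum G_\gamma e_\gamma$ vanishes on $\mathcal I_X$. Hence $P_Xh=P_X\sum G_\gamma e_\gamma$, and the summands have disjoint supports.

For (b), let $e\in\mathcal E$. Since $e-\sum G_\gamma e$ vanishes on $\mathcal I_X$, we have $\langle h,e\rangle=\sum\langle G_\gamma^*h,e\rangle$. If $e$ vanishes on $\mathcal I_\gamma$, then $G_\gamma e$ vanishes on all of $\mathcal I_X$, so $\langle G_\gamma^*h,e\rangle=0$. ∎

The cut-off never passes between two close balls. This is why no gap is needed.

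### 2.3 A large ball of suspension

Write $\mathbb E_L=|B_L|^{-1}\mathbb E$.

**Proposition 4.** *Let $X_L\subset\mathcal P\cap B_L$ satisfy $\mathbb E_L\#((\mathcal P\cap B_L)\setminus X_L)\to0$. Then*
$$\mathbb E_L\mathcal W(X_L)\longrightarrow\beta(S):=\inf_{A\in\mathbb M}\big\{\tfrac52|A|^2+m(S-A)\big\}.$$
*If $\beta<\frac52\mathrm{Id}$, then $\mu$ is finite and*
$$\mu=\mathrm{Id}+\beta(\mathrm{Id}-\tfrac25\beta)^{-1}.\tag{2.2}$$

*Proof. Upper bound.* Let $e=Dv\in\mathbf E$ equal $S-A$ on $\mathcal I$. Put $V=B_{(1+2\delta)L}$, and normalise $v$ to have mean zero on $V$. The standard sublinearity of fields with centred stationary gradient gives $\mathbb E_L\|v\|^2_{L^2(V)}=o(L^2)$.

Cut $v$ off between $B_{(1+\delta)L}$ and $\partial V$, and restore incompressibility with Bogovskiĭ's operator on this annulus. This gives $e_L\in\mathcal E$, supported in $V$ and equal to $e$ on $B_{(1+\delta)L}$, with
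$$\int e_L=0,\qquad\limsup_L\mathbb E_L\|e_L\|^2\le(1+2\delta)^3\,\mathbb E|e|^2 .$$
By (2.1), for large $L$ the field $e_L+\frac52\Gamma(A1_V)$ equals $S$ on $\mathcal I_{X_L}$. Its two terms are orthogonal, and the second has squared norm $\frac52|A|^2|V|$. Let $L\to\infty$ and then $\delta\to0$.

*Lower bound.* Let $\tau$ be a bounded stationary field supported in $\mathcal I$, with spectral measure $\mathfrak s$. By Plancherel's theorem,
$$\mathbb E_L\|\Gamma(1_{B_L}\tau)\|^2=\int\operatorname{tr}\big[(\hat\Gamma*p_L)(k)\,\mathfrak s(dk)\big],\qquad p_L=\frac{|\widehat{1_{B_L}}|^2}{(2\pi)^3|B_L|}.$$
The functions $p_L$ form a radial approximate identity. So $\hat\Gamma*p_L$ tends to $\hat\Gamma$ away from $0$ and equals $\frac25\mathrm{Id}$ at $0$. Ergodicity gives $\mathfrak s(\{0\})=\mathbb E\tau\otimes\mathbb E\tau$. The projection $\mathbf\Gamma$ onto $\mathbf E$ has symbol $\hat\Gamma1_{k\ne0}$. Finally, $\tau_L=\tau1_{\mathcal I_{X_L}}$ satisfies $\mathbb E_L\|\tau_L-1_{B_L}\tau\|^2\to0$. Therefore
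$$\mathbb E_L\|\Gamma\tau_L\|^2\to\mathbb E|\mathbf\Gamma\tau|^2+\tfrac25|\mathbb E\tau|^2 .\tag{2.3}$$
Since $\mathcal W(X_L)\ge2\int S:\tau_L-\|\Gamma\tau_L\|^2$, we obtain
$$\liminf_L\mathbb E_L\mathcal W(X_L)\ge\sup_\tau\big\{2S:\mathbb E\tau-\mathbb E|\mathbf\Gamma\tau|^2-\tfrac25|\mathbb E\tau|^2\big\}.$$
For a bounded operator $T$ between Hilbert spaces, Riesz's theorem gives
$$\sup_\tau\{2\langle f,\tau\rangle-\|T^*\tau\|^2\}=\inf\{\|x\|^2:Tx=f\}.$$
Apply this with $f=1_{\mathcal I}S$ and $T(e,A)=1_{\mathcal I}(e+A)$, on $\mathbf E\oplus\mathbb M$ with squared norm $\mathbb E|e|^2+\frac52|A|^2$. Bounded $\tau$ are dense, so the supremum above is $\beta(S)$.

*Inversion.* If $m$ is finite only on a proper subspace, then $\beta(S)=\frac52$ for unit $S$ orthogonal to it. Otherwise, diagonalising $m$ gives $\beta=m(\mathrm{Id}+\frac25m)^{-1}$, which is (2.2). ∎

## 3. Proof of Theorem 1

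Let $X=\mathcal P\cap B_L$, $\ell=1/\lambda$ and $\Lambda=\log\ell$, with $\lambda$ small. Sums over points run over $X$. We repeatedly use the following consequence of (B). If $2\le k\le4$ and $f\ge0$ varies by a bounded factor on unit scales, then
$$\mathbb E_L\sum^{\ne}f(x_2-x_1,\dots,x_k-x_1)\lesssim\lambda^k\int f .\tag{3.1}$$

### 3.1 Two balls

Put $R=10r$ and $\mathsf H=L^2(B_R;\mathbb M)$. Let $\mathsf T_y$ denote translation by $y$, and write $\bar f=\int f$. Define $\mathsf K(y)f=1_{B_R}\Gamma\mathsf T_yf$ on $\mathsf H$. Then
$$\langle\Gamma\mathsf T_xf,\Gamma\mathsf T_yf'\rangle=\langle f,\mathsf K(y-x)f'\rangle,\qquad\|\mathsf K(y)\|\lesssim\langle y\rangle^{-3},$$
and for $|y|\ge2$,
$$\mathsf K(y)f=1_{B_R}K(y)\bar f+O(|y|^{-4}\|f\|).\tag{3.2}$$

Call a map $k:\{|y|\ge2\}\to\mathsf H$ *cancelling* if $k(y)=k_0(y)+O(|y|^{-4})$, where $k_0$ is homogeneous of degree $-3$, bounded on the unit sphere, and has zero spherical mean. With $\theta_0=\frac52S1_B$, we have $h^x=\Gamma\mathsf T_x\theta_0$, and $\mathsf K(\cdot)\theta_0$ is cancelling.

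For a pair $p=\{x,y\}$, put $\psi^p=\psi^{xy}=h^p-h^x-h^y$.

**Lemma 5.** *There is a cancelling map $\theta$ such that*
$$\psi^{xy}=\Gamma\mathsf T_x\theta(y-x)+\Gamma\mathsf T_y\theta(x-y).$$
*In particular $\|\psi^{xy}\|\lesssim|x-y|^{-3}$.*

*Proof.* Take $x=0$. If $|y|<2r$, the pair is one cluster. Lemma 3 gives $\|\psi^{0y}\|\lesssim1$, and we take $\theta(y)=\frac12G^*_{\{0,y\}}\psi^{0y}$.

If $|y|\ge2r$, put $A=\frac52|B|K(y)S$ and
$$d=\psi^{0y}+\tfrac52\Gamma(A1_B+A1_{B+y})\in\mathcal H_{\{0,y\}} .$$
On $B$ we have $\psi^{0y}=-h^y$. So by (2.1), $d$ agrees on $B$ with the strain field $A-h^y+\frac52\Gamma(A1_{B+y})$. By (3.2), this field is $O(|y|^{-4})$ in $L^2(B_R)$. The same holds at the other ball, so Lemma 3(a) gives $\|d\|\lesssim|y|^{-4}$. By Lemma 3(b), we may take $\theta(y)=-\frac52A1_B+G^*_{\{0\}}d$. ∎

Since $\langle h^p,h^x\rangle=\|h^x\|^2$ for $x\in p$, expanding $\|\psi^p\|^2$ gives
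$$\mathcal W_2(y-x)=\|\psi^{xy}\|^2-2\langle h^x,h^y\rangle .\tag{3.3}$$

### 3.2 The trial field

Call a pair *near* if its points are at distance less than $\ell$. Put $\theta_\ell=\theta1_{B_\ell}$ and
$$h_*=\sum_xh^x+\sum_{p\text{ near}}\psi^p=\sum_y\Gamma\mathsf T_y\Big(\theta_0+\sum_{z\ne y}\theta_\ell(z-y)\Big)\in\mathcal H_X .$$
Expand $\|h^X-h_*\|^2$, using $\langle h^X,h^x\rangle=\|h^x\|^2$, $\langle h^X,\psi^p\rangle=\langle h^p,\psi^p\rangle$ and (3.3). This gives the exact identity
$$\mathcal W(X)=\tfrac52|B|\,\#X+\sum_{\{x,y\}}\mathcal W_2(y-x)-T_0-2T_1-T_2-T_3+\|h^X-h_*\|^2,\tag{3.4}$$
where $T_0=\sum_{p\text{ not near}}\|\psi^p\|^2$ and, with $p,p'$ running over near pairs,
$$T_1=\sum_p\sum_{x\notin p}\langle h^x,\psi^p\rangle,\qquad T_2=\sum_{\#(p\cap p')=1}\langle\psi^p,\psi^{p'}\rangle,\qquad T_3=\sum_{p\cap p'=\emptyset}\langle\psi^p,\psi^{p'}\rangle .$$

### 3.3 Short-range and long-range parts

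Let $\chi=\ell^{-3}\chi_1(\cdot/\ell)$, where $\chi_1$ is a fixed smooth radial probability density supported in $B$. Define $K_\ell(\cdot)A=\Gamma(A\,\chi*\chi)$. Then $|K_\ell|\lesssim\ell^{-3}$, and $|K_\ell(y)-K(y)|\lesssim\ell|y|^{-4}$ for $|y|\ge4\ell$. Split
$$\mathsf K(y)f=1_{B_R}K_\ell(y)\bar f+\mathsf K^{\rm s}(y)f$$
into a *long-range* and a *short-range* part. By (3.2) and Lemma 5,
$$\|\mathsf K^{\rm s}(y)\|,\ \|\theta_\ell(y)\|\lesssim\omega(y):=\langle y\rangle^{-3}(1+|y|/\ell)^{-1}.$$
We have $\int\omega\lesssim\Lambda$. Since the balls do not overlap, also $\sup_x\sum_y\omega(y-x)\lesssim\Lambda$.

Put $\tilde\omega(y)=\ell(\ell+|y|)^{-4}$ and define
$$N=\sum_y\tilde\omega(\cdot-y),\qquad M_1=\sum_y\chi(\cdot-y)\bar\theta_0,\qquad M_2=\sum_{y\ne z}\chi(\cdot-y)\,\overline{\theta_\ell(z-y)} .$$
Then $|M_1|\lesssim N\lesssim1$ and $|M_2|\lesssim\Lambda N$. Let $\Phi_i=\chi*\Gamma M_i$ and $\Phi=\Phi_1+\Phi_2$. On any ball $B(x,R)$, the long-range part of $h_*$ is the constant $\Phi(x)$.

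Finally, for $x\in X$ let $\sigma_x=\sum_{y,z}\omega(y-x)\omega(z-y)$, where $x,y,z$ are distinct.

**Lemma 6.** *We have $\mathbb E_L\int N^k\lesssim\lambda^k$ for $k=2,3,4$. Moreover,*
$$\mathbb E_L\|M_2\|^2\lesssim\lambda^4\Lambda^2,\qquad\mathbb E_L\int|\Phi|^4\lesssim\lambda^4\Lambda^4,$$
$$\mathbb E_L\sum_x\big(N(x)^2+|\Phi_1(x)|^2+|\Phi_2(x)|^2+\sigma_x^2\big)\lesssim\lambda^3 .$$

*Proof.* For the bounds on $N$, expand the powers. Bound each factor with a repeated index by $\tilde\omega\le\ell^{-3}\le\lambda$, and apply (3.1) with $\int\tilde\omega\lesssim1$. The $L^4$ bound on $\Phi$ then follows from the $L^4$ continuity of $\Gamma$.

Expand $\|M_2\|^2$ as a sum over two pairs $(y,z)$ and $(y',z')$. Disjoint pairs contribute $O(\lambda^4\Lambda^2)$ by (3.1). For intersecting pairs, bound one factor $\chi$ by $C\ell^{-3}$ and sum the two factors $\omega$ deterministically. This gives $O(\lambda\ell^{-3}\Lambda^2)=O(\lambda^4\Lambda^2)$.

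By Jensen's inequality, $\sum_x|\Phi_i(x)|^2\lesssim\int N|\Gamma M_i|^2$. For $i=1$ this is $\lesssim\int N^3$, by Hölder's inequality and the $L^3$ continuity of $\Gamma$. For $i=2$ it is $\lesssim\|M_2\|^2$.

Finally, expand $\sigma_x^2$ over $(y,z)$ and $(y',z')$. There are three cases.

* If $\{y',z'\}=\{y,z\}$, the kernel is $\omega(y)^2\omega(z-y)^2$ or $\omega(y)\omega(z)\omega(z-y)^2$. Both have bounded integral, so the contribution is $O(\lambda^3)$.
* If $y'\notin\{y,z\}$, sum over $z'$ deterministically and apply (3.1) to $x,y,z,y'$. This gives $O(\lambda^4\Lambda^4)$.
* If $y'\in\{y,z\}$ and $z'\notin\{y,z\}$, use $\omega(y'-x)\le1$ and apply (3.1) to $x,y,z,z'$. This gives $O(\lambda^4\Lambda^3)$. ∎

### 3.4 The remainder

**Lemma 7.** *Under (B) and (M), $\mathbb E_L\|h^X-h_*\|^2\lesssim\lambda^3$.*

*Proof.* Apply Lemma 3(a) to $h^X-h_*\in\mathcal H_X$ and the clusters $\gamma$ of $X$. We must choose strain fields $e_\gamma$ equal to $S-h_*$ on $\mathcal I_\gamma$. Note that $V_\gamma\subset B(x,R)$ if $x\in\gamma$ and $|\gamma|\le3$.

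*Singletons $\gamma=\{x\}$.* On $B+x$ we have $h^x=S$ and $h^y+\psi^{xy}=0$. So we take
$$e_\gamma=-\sum_{|y-x|\ge\ell}h^y-\sum_{p\text{ near},\ x\notin p}\psi^p .$$
In $L^2(B(x,R))$, the first sum equals $\Phi_1(x)+O(N(x))$. This holds because $\omega\lesssim\tilde\omega$ outside $B_\ell$ and $|K_\ell|\lesssim\tilde\omega$ inside $B_\ell$. The second sum equals $\Phi_2(x)+O(\sigma_x+\ell^{-3}\Lambda)$, where $\ell^{-3}\Lambda$ accounts for the omitted pairs containing $x$. By Lemma 6, singletons contribute $O(\lambda^3)$.

*Clusters of size two or three.* Choose linked points $x,x'\in\gamma$. Write $h_*=h_{\rm in}+h_{\rm out}$, where $h_{\rm in}$ collects the terms with all indices in $\gamma$. Splitting $\mathsf K$ gives
$$\|h_{\rm out}\|_{L^2(B(x,R))}\lesssim|\Phi(x)|+\ell^{-3}+\sigma_x+\sum_{y\ne x,x'}\omega(y-x).$$
The first three terms are controlled as before. For the last one, (3.1) gives
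$$\mathbb E_L\sum_{0<|x-x'|<2r}\Big(\sum_{y\ne x,x'}\omega(y-x)\Big)^2\lesssim\lambda^3+\lambda^4\Lambda^2 .$$
If $|\gamma|=2$, then $h_{\rm in}=h^\gamma=S$ on $\mathcal I_\gamma$, and we take $e_\gamma=-h_{\rm out}$. If $|\gamma|=3$, we take $e_\gamma=S-h_*$. The term $S-h_{\rm in}$ then costs $O(1)$ per cluster, and such clusters have density $O(\lambda^3)$.

*Clusters of size at least four.* Take $e_\gamma=S-h_*$. For every $x\in\mathbb R^3$,
$$\|S-h_*\|^2_{L^2(B(x,R))}\lesssim\Lambda^4+|\Phi(x)|^2 .$$
Integrating over $x\in V_\gamma$ shows that these clusters contribute at most a constant times
$$\mathbb E_L\int\Xi\,(\Lambda^4+|\Phi|^2),\qquad\Xi=\sum_{|\gamma|\ge4}|\gamma|^41_{V_\gamma}.$$
Let $n_x$ now denote cluster size in $X$, which is at most cluster size in $\mathcal P$. If $n_x\ge4$, there are three other points within distance $6r$ of $x$. Hence $\mathbb E_L\#\{x:n_x\ge4\}\lesssim\lambda^4$. Hölder's inequality and (M) give
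$$\mathbb E_L\sum_{n_x\ge4}n_x^a\lesssim\lambda^{4-3a/20}\qquad(0\le a\le20).$$
Each $V_\gamma$ has volume $O(|\gamma|^3)$ and meets $O(|\gamma|^3)$ balls $V_{\gamma'}$ with $|\gamma'|\le|\gamma|$. Therefore
$$\int\Xi\lesssim\sum_{n_x\ge4}n_x^6,\qquad\int\Xi^2\lesssim\sum_{n_x\ge4}n_x^{13}.$$
By Cauchy–Schwarz and Lemma 6, the contribution is $\lesssim\lambda^{31/10}\Lambda^4+\lambda^{41/40}\lambda^2\Lambda^2\lesssim\lambda^3$. ∎

### 3.5 The explicit terms

Decorrelation enters only through the next lemma.

**Lemma 8.** *Assume (B) and (D), and let $k,k'$ be cancelling. For every compactly supported radial function $a$ with values in $[0,1]$, we have $\|\int ak\,dg_2\|\lesssim1$. Moreover, for every radial $a$ with values in $[0,1]$,*
$$\limsup_L\Big|\mathbb E_L\sum^{\ne}_{x,y,z}\big\langle(ak)(y-x),(1_{B_\ell}k')(z-x)\big\rangle\Big|\lesssim\lambda^3 .$$

*Proof.* Extend $k,k'$ by zero to $B_2$. Cancellation gives $\|\int ak\,dy\|\lesssim1$. Replacing $dy$ by $g_2$ costs at most $C\sum_j\langle j\rangle^{-3}F(j)\lesssim1$. This proves the first claim.

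The expectation in the second claim equals
$$\lambda^3\iint\frac{|B_L\cap(B_L-y)\cap(B_L-z)|}{|B_L|}\,\big\langle(ak)(y),(1_{B_\ell}k')(z)\big\rangle\,g_3(dy,dz).$$
For $|z|<\ell$, the fraction differs from the radial function $\vartheta_L(y)$ by at most $C\ell L^{-1}1_{|y|<2L}$. Replacing it by $\vartheta_L(y)$ costs $O(\ell\Lambda L^{-1}\log L)$, which tends to zero.

Replacing $g_3$ by $g_2\otimes g_2$ then costs at most
$$C\lambda^3\sum_{i,j\in\mathbb Z^3}\langle i\rangle^{-3}\langle j\rangle^{-3}F(i-j)\lesssim\lambda^3 .$$
Here we used Young's inequality and $\langle\cdot\rangle^{-3}\in\ell^{2q/(2q-1)}$. The remaining integral factorises, and the first claim bounds both factors. ∎

We now estimate the terms of (3.4) as $L\to\infty$.

**The term $T_0$.** Lemma 5 gives $\mathbb E_LT_0\lesssim\lambda^2\ell^{-3}$.

**The term $T_1$.** We have
$$T_1=\sum^{\ne}_{x,y,z}\langle\mathsf K(y-x)\theta_0,\theta_\ell(z-x)\rangle .$$
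Its short-range part has mean $O(\lambda^3\Lambda^2)$. Its long-range part is $\langle M_1,\Gamma M_2\rangle+O(\ell^{-3}\Lambda\,\#X)$, which has mean $O(\lambda^3\Lambda)$ by Lemma 6. Under (D), Lemma 8 applied to the whole sum gives $O(\lambda^3)$.

**The term $T_2$.** By Lemma 5,
$$\begin{aligned}\langle\psi^{0y},\psi^{0z}\rangle={}&\langle\theta(y),\mathsf K(0)\theta(z)\rangle+\langle\theta(y),\mathsf K(z)\theta(-z)\rangle\\&+\langle\mathsf K(y)\theta(-y),\theta(z)\rangle+\langle\theta(-y),\mathsf K(z-y)\theta(-z)\rangle ,\end{aligned}$$
and only $|y|,|z|<\ell$ occur. The first three terms are products of cancelling maps, since $\mathsf K(z)\theta(-z)=O(|z|^{-6})$. They contribute $O(\lambda^3\Lambda^2)$ in general, and $O(\lambda^3)$ under (D). The last term is $O(\langle y\rangle^{-3}\langle y-z\rangle^{-3}\langle z\rangle^{-3})$, which is integrable by Young's inequality. It contributes $O(\lambda^3)$.

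**The term $T_3$.** We have
$$T_3=\sum^{\ne}_{y,z,y',z'}\langle\theta_\ell(z-y),\mathsf K(y'-y)\theta_\ell(z'-y')\rangle .$$
Its short-range part has mean $O(\lambda^4\Lambda^3)$. Its long-range part is $\|\Gamma M_2\|^2+O(\ell^{-3}\Lambda^2\#X)$, with mean $O(\lambda^4\Lambda^2)$.

**The pair term.** Its mean is $\frac{\lambda^2}2\int\vartheta_L\mathcal W_2\,dg_2$. By (3.3),
$$\sum_{\{x,y\}}\mathcal W_2(y-x)=\sum_p\|\psi^p\|^2+\tfrac52|B|\,\#X-\tfrac{25}4\|\Gamma(S1_{\mathcal I_X})\|^2 .$$
The mean of the first sum converges by dominated convergence and is $O(\lambda^2)$. The mean of the last term converges by (2.3). So the limit (1.1) exists.

To bound it, use (3.3) and consider $\sum_{x\ne y}\langle\theta_0,\mathsf K(y-x)\theta_0\rangle$. The short-range part has mean $O(\lambda^2\Lambda)$. The long-range part is $\|\Gamma M_1\|^2+O(\ell^{-3}\#X)$, with mean $O(\lambda^2)$. Thus $|\mu_2|\lesssim\Lambda$. Under (D), Lemma 8 with $a=\vartheta_L$ gives $|\mu_2|\lesssim1$.

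**Conclusion.** Identity (3.4), Lemma 7 and Proposition 4 give
$$\beta=\tfrac52\phi\,\mathrm{Id}+\phi^2(\mu_2-\tfrac52\mathrm{Id})+O(\varepsilon),$$
where $\varepsilon=\phi^3\Lambda^2$ in general and $\varepsilon=\phi^3$ under (D). For small $\phi$, (2.2) applies and gives $\mu=\mathrm{Id}+\beta+\frac25\beta^2+O(\phi^3)$. Since $\frac25\beta^2=\frac52\phi^2\mathrm{Id}+O(\varepsilon)$, Theorem 1 follows. ∎

## 4. Proof of Theorem 2

We show that the finite-volume dissipation per unit volume is bounded for complex $z$ in a disc that does not depend on the volume. Hilbert spaces are now complexified.

### 4.1 The polymer gas

In this section $X,Y,Z,W$ are finite families of polymers, and $|X|=\sum_{\gamma\in X}|\gamma|$. We write $Z\sim\gamma$ if every member of $Z$ is compatible with $\gamma$. For a measure $\pi$ on polymers, let $d_\pi X=\sum_{n\ge0}\pi^{\otimes n}/n!$, and write $dX=d_\nu X$. Then
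$$\iint f(X,Z)\,dX\,dZ=\int\sum_{Z\subset W}f(W\setminus Z,Z)\,dW .\tag{4.1}$$
Define
$$(k*k')(W)=\sum_{Z\subset W}k(Z)k'(W\setminus Z),\qquad(k\triangleright f)(X)=\int k(Z)f(X\cup Z)\,dZ .$$
By (4.1), $(k*k')\triangleright f=k\triangleright(k'\triangleright f)$.

If $k(\emptyset)=0$, let $\exp_*k(W)$ be the sum, over partitions of $W$, of the product of the values of $k$ on the blocks. Then $\exp_*(k+k')=\exp_*k*\exp_*k'$ and $\int\exp_*k\,d_\pi X=\exp\int k\,d_\pi X$.

Let $\mathsf c(Y)$ be the sum, over connected graphs on $Y$, of $\prod_{\text{edges}}(-1_{\gamma\not\sim\gamma'})$. We use the following form of the Kotecký–Preiss criterion.

**Cluster expansion** [U, Theorems 1 and 2]. *Suppose that $\pi\ge0$, that $\int\mathrm e^{|\gamma|}d\pi<\infty$, and that $\int_{\gamma'\not\sim\gamma}\mathrm e^{|\gamma'|}\pi(d\gamma')\le|\gamma|$ for every $\gamma$. Then*
$$\int|\mathsf c(\gamma\cup Y)|\,d_\pi Y\le\mathrm e^{|\gamma|}.$$
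*The Poisson process of intensity $\pi$, conditioned on compatibility, has correlation function $\exp_*k$ relative to $d_\pi X$, where $k(Z)=\int\mathsf c(Z\cup Y)\,d_\pi Y$ for $Z\ne\emptyset$.*

By monotone convergence, the inequality extends to $\sigma$-finite $\pi$ without the assumption $\int\mathrm e^{|\gamma|}d\pi<\infty$.

Put $\kappa_1=\max(27,\mathrm e\kappa|B_{2r}|)$. Call $\pi\ge0$ *admissible* if
$$\pi\{\gamma:|\gamma|=n,\ \xi\cap B(x,2r)\ne\emptyset\}\le\kappa_1^n\qquad\text{for all }x,n .$$
The measure $\nu$ is admissible, by Cayley's formula for spanning trees. The counting measure of any compatible family is also admissible, by volume comparison. We will apply the cluster expansion bound to both kinds of measure.

Let $0<t\le(3\mathrm e^2\kappa_1)^{-1}$, to be fixed later, and let $z\in\mathbb C$ with $|z|<t^2$. For $Z\ne\emptyset$ define
$$u(Z)=\int z^{|Z|+|Y|}\mathsf c(Z\cup Y)\,dY,\qquad\tilde u(Z)=\int t^{|Z|+|Y|}|\mathsf c(Z\cup Y)|\,dY,$$
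and let both vanish at $\emptyset$. Then $|u(Z)|\le t^{|Z|}\tilde u(Z)$. For admissible $\pi$,
$$\int_{\gamma'\not\sim\gamma}(\mathrm et)^{|\gamma'|}\,(\pi+\nu)(d\gamma')\le2|\gamma|\sum_{n\ge1}(\mathrm e\kappa_1t)^n\le|\gamma| .$$
The cited inequality, applied to the measure $t^{|\gamma|}(\pi+\nu)$, therefore gives
$$\int\tilde u(\gamma\cup Z)\,d_\pi Z\le(\mathrm et)^{|\gamma|},\qquad\int_{Z\not\sim\gamma}\tilde u(Z)\,d_\pi Z\le|\gamma| .\tag{4.2}$$
The second bound follows from the first by singling out a member of $Z$ incompatible with $\gamma$.

Put $\rho=\exp_*u$. For real $z>0$, the finite-volume correlation functions are bounded by $z^{|X|}$ and converge to $\rho$. Hence the gases converge locally to a stationary gas with correlation function $\rho$.

This gas is mixing, hence ergodic. Indeed, for local $f$ with values in $[-1,0]$,
$$\mathbb E\prod_\gamma(1+f(\gamma))=\exp\int u(Z)\prod_{\gamma\in Z}f(\gamma)\,dZ .$$
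By (4.2) and dominated convergence, the integral of $\tilde u$ over families meeting two bounded sets tends to zero as those sets are moved apart. So these functionals factorise asymptotically.

The intensity of $\mathcal P_z$ is $\lambda(z)=\int\#(\eta\cap Q_0)\,u(\{\gamma\})\,\nu(d\gamma)$. It is holomorphic for $|z|<t^2$, and $\lambda(z)=z+O(z^2)$.

### 4.2 Two operator bounds

Define $u_\gamma(Z)=u(\gamma\cup Z)$ and $v_\gamma=\exp_*(-u1_{Z\not\sim\gamma})$. The partition formula gives
$$\rho(\gamma\cup\cdot)=u_\gamma*\rho,\qquad\rho\,1_{Z\sim\gamma}=\exp_*(u1_{Z\sim\gamma})=v_\gamma*\rho .\tag{4.3}$$
For an $L^2$-valued function $f$ of families, put
$$\|f\|_t^2=\int t^{|X|}\|f(X)\|^2\,dX .$$

**Lemma 9.** *If $f$ vanishes on families that are not pairwise compatible, then*
$$\|u_\gamma\triangleright f\|_t\le(\mathrm et^2)^{|\gamma|}\|f\|_t,\qquad\|v_\gamma\triangleright f\|_t\le\mathrm e^{|\gamma|}\|f\|_t .$$

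*Proof.* Suppose $|k(Z)|\le t^{|Z|}\tilde k(Z)$, and $\int\tilde k\,d_\pi Z\le A$ for every admissible $\pi$. Cauchy–Schwarz, the case $\pi=\nu$, and (4.1) give
$$\begin{aligned}\|k\triangleright f\|_t^2&\le A\iint t^{|X|+2|Z|}\tilde k(Z)\|f(X\cup Z)\|^2\,dX\,dZ\\&\le A\int t^{|W|}\|f(W)\|^2\sum_{Z\subset W}\tilde k(Z)\,dW .\end{aligned}$$
Only compatible $W$ contribute. Taking $\pi$ to be the counting measure of $W$ bounds the inner sum by $A$. Thus $\|k\triangleright f\|_t\le A\|f\|_t$.

For $k=u_\gamma$, take $\tilde k=t^{|\gamma|}\tilde u(\gamma\cup\cdot)$. For $k=v_\gamma$, take $\tilde k=\exp_*(\tilde u1_{Z\not\sim\gamma})$. The stated values of $A$ follow from (4.2). ∎

### 4.3 A closed system

Let $\mathfrak X_L$ be the set of compatible families of polymers with $\xi\subset B_L$. Let $\mathbf X_L\in\mathfrak X_L$ consist of those polymers of the infinite-volume gas that lie in $B_L$. All polymers are finite, so by stationarity Proposition 4 applies to the centres in $\mathbf X_L$.

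Define
$$\hat h(X)=\sum_{Y\subset X}(-1)^{\#(X\setminus Y)}h^Y\in\mathcal H_X\qquad(X\in\mathfrak X_L),$$
and $\hat h(X)=0$ otherwise. Put
$$H=\rho\triangleright\hat h .$$

For fixed $L$, families in $\mathfrak X_L$ have a bounded number of members, and $\|h^Y\|\lesssim L^{3/2}$ by (2.1). So $\hat h$ is bounded. By (4.2), $|\rho|\le\exp_*\tilde u$ is integrable over families in $B_L$. Hence $H$ is bounded, holomorphic in $z$ and supported in $\mathfrak X_L$, and $\|H\|_t<\infty$. The same bounds justify the uses of Fubini's theorem below.

Let $S_L=\frac52\Gamma(S1_{B_{L+1}})$. This field equals $S$ on $B_{L+1}$, so $\mathcal W(X)=\langle h^X,S_L\rangle$ on $\mathfrak X_L$. For real $z>0$, inclusion–exclusion gives $H(\emptyset)=\mathbb Eh^{\mathbf X_L}$. Therefore
$$\beta_L(z):=|B_L|^{-1}\langle H(\emptyset),S_L\rangle\tag{4.4}$$
is a holomorphic extension of $\mathbb E_L\mathcal W(\mathbf X_L)$.

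**Lemma 10.** *For $X\in\mathfrak X_L$ and $\gamma\in X$,*
$$H(X)=S\,1_{X=\{\gamma\}}-(v_\gamma\triangleright H)(X\setminus\gamma)\quad\text{on }\mathcal I_\gamma .\tag{4.5}$$
*Moreover, with $f_{\gamma'}(Y)=G_{\gamma'}^*H(Y\cup\gamma')$,*
$$H(X)-b(X)\in\mathcal H_X,\qquad\text{where }b=\Gamma\int u_{\gamma'}\triangleright f_{\gamma'}\ \nu(d\gamma').\tag{4.6}$$

*Proof.* For $\gamma\in W\in\mathfrak X_L$, we have
$$\hat h(W)+\hat h(W\setminus\gamma)=\sum_{Y\subset W\setminus\gamma}(-1)^{\#W-1-\#Y}h^{Y\cup\gamma}.$$
On $\mathcal I_\gamma$ every field on the right equals $S$, so the sum is $S1_{W=\{\gamma\}}$ there. Hence, on $\mathcal I_\gamma$ and for almost every $Y$,
$$\hat h(X\cup Y)=S1_{X=\{\gamma\}}1_{Y=\emptyset}-1_{Y\sim\gamma}\,\hat h((X\setminus\gamma)\cup Y).$$
This also holds when $X\cup Y\notin\mathfrak X_L$, since both sides then vanish. Integrating against $\rho(Y)\,dY$ and using the second identity of (4.3) gives (4.5).

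By Lemma 3(b),
$$\hat h(X\cup Y)=\sum_{\gamma'\in X\cup Y}\Gamma G^*_{\gamma'}\hat h(X\cup Y),$$
and the terms with $\gamma'\in X$ lie in $\mathcal H_X$. The other terms, integrated against $\rho(Y)\,dY$, give
$$\Gamma\iint\rho(\gamma'\cup Y)\,G^*_{\gamma'}\hat h(X\cup\gamma'\cup Y)\,dY\,\nu(d\gamma').$$
By the first identity of (4.3), this equals $b(X)$. ∎

### 4.4 The uniform bound

The constants in this subsection do not depend on $t$, $z$ or $L\ge1$. Admissibility gives $\nu\{|\gamma|=n,\ x\in V_\gamma\}\lesssim n^3\kappa_1^n$. Hence
$$\sup_x\int|\gamma|^4(\mathrm e^2t)^{|\gamma|}\,1_{V_\gamma}(x)\,\nu(d\gamma)\lesssim t .\tag{4.7}$$
By (4.6), $(1-P_X)H(X)=(1-P_X)b(X)$. Therefore
$$\|H\|_t^2\le\int_{\mathfrak X_L}t^{|X|}\|P_XH(X)\|^2\,dX+\|b\|_t^2 .\tag{4.8}$$

*First term.* Apply Lemma 3(a) with the strain fields on the right of (4.5), and then (4.1). Up to a constant, the first term is at most
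$$\int_{\xi\subset B_L}t^{|\gamma|}|\gamma|^4|V_\gamma|\,\nu(d\gamma)+\int t^{|\gamma|}|\gamma|^4\,\|v_\gamma\triangleright(1_{V_\gamma}H)\|_t^2\,\nu(d\gamma).$$
The first integral is $O(L^3)$ by admissibility. By Lemma 9 and (4.7), the second is at most
$$\int|\gamma|^4(\mathrm e^2t)^{|\gamma|}\|1_{V_\gamma}H\|_t^2\,\nu(d\gamma)\lesssim t\|H\|_t^2 .$$

*Second term.* The field $u_\gamma\triangleright f_\gamma$ is supported in $V_\gamma$, and $\|\Gamma\|\le1$. Apply Cauchy–Schwarz in $\gamma$, pointwise in space, with weight $t^{|\gamma|}$. By (4.7),
$$\|b\|_t^2\lesssim t\int t^{-|\gamma|}\|u_\gamma\triangleright f_\gamma\|_t^2\,\nu(d\gamma).$$
Lemma 3 gives $\|f_\gamma(Y)\|\lesssim|\gamma|^2\|1_{U_\gamma}H(Y\cup\gamma)\|$. Using Lemma 9 and (4.1), we get
$$\|b\|_t^2\lesssim t\int t^{|W|}\sum_{\gamma\in W}|\gamma|^4(\mathrm et)^{2|\gamma|}\,\|1_{U_\gamma}H(W)\|^2\,dW\lesssim t\|H\|_t^2 .$$
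The last step uses that the sets $U_\gamma$ of a compatible family are disjoint.

Thus (4.8) gives
$$\|H\|_t^2\le CL^3+Ct\|H\|_t^2 .$$
Fix $t$ so that $Ct\le\frac12$. Since $\|H\|_t<\infty$, we obtain $\|H(\emptyset)\|\le\|H\|_t\lesssim L^{3/2}$. Also $\|S_L\|\lesssim L^{3/2}$, so (4.4) yields
$$\sup_{L\ge1}\ \sup_{|z|<t^2}|\beta_L(z)|\lesssim1 .$$

### 4.5 Conclusion

By Proposition 4, $\beta_L(z)$ converges for $0<z<t^2$. By Vitali's theorem it converges locally uniformly on $|z|<t^2$ to a holomorphic tensor $\beta(z)$, with $\beta(0)=0$. By (2.2), $\mu$ is finite for small $z>0$ and extends holomorphically to a neighbourhood of $z=0$. Since $\phi=|B|z+O(z^2)$ is locally invertible, $\mu$ is holomorphic in $\phi$ near $0$. Cauchy's estimates give $|c_k|\le C^k$.

It remains to identify the first two coefficients. Let
$$\lambda_L(z)=|B_L|^{-1}\int_{\xi\subset B_L}\#\eta\;u(\{\gamma\})\,\nu(d\gamma)$$
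be the mean density of balls in $\mathbf X_L$. By (4.2), $\lambda_L\to\lambda$ locally uniformly in $z$.

Fix $L$ and let $z\downarrow0$. The probability that $\mathbf X_L$ contains at least three balls is $O(z^3)$. The two-point measure of its centres is $z^2g_0(x-y)\,dx\,dy$ on $B_L^2$, up to $O(z^3)$ in total variation. Hence
$$\beta_L(z)-\tfrac52|B|\lambda_L(z)\,\mathrm{Id}=\frac{z^2}2\int\vartheta_L\,\mathcal W_2\,g_0\,dy+O(z^3).$$
Taylor coefficients converge under locally uniform convergence. So the limit (1.1) exists for $g_0$, and
$$\beta=\tfrac52\phi\,\mathrm{Id}+\phi^2\big(\mu_2[g_0]-\tfrac52\mathrm{Id}\big)+O(\phi^3).$$
Substituting this in (2.2) completes the proof. ∎
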